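\documentclass[reprint,prl]{revtex4-1}
\usepackage{amsmath,amssymb}

\def\section#1{{\it #1}.---}
\def\half{{\tfrac{1}{2}}}
\def\bbR{{\mathbb{R}}}
\def\bbC{{\mathbb{C}}}
\def\bbZ{{\mathbb{Z}}}
\def\fg{{\mathfrak{g}}}
\def\fk{{\mathfrak{k}}}
\def\fp{{\mathfrak{p}}}
\def\CA{{\cal A}}

\begin{document}

\title{Exotic branes and their supersymmetric charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In three dimensions the charge of an exotic brane is a monodromy
$q\in E_{8(8)}(\bbZ)$, and it has been an open problem to decide from $q$
whether the brane can be supersymmetric.  We solve this problem in maximal
supergravity.  A pointlike BPS brane exists if and only if some power $u$
of $q$ obeys $(u-1)^5=0$ in the adjoint representation, with $(u-1)^4$
negative semidefinite for the Killing form.  We also find the largest
number of supercharges that each $q$ allows.  The nontrivial unipotent
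charges fall into nine real conjugacy classes, each of which occurs in a
global solution of finite mass.  The 1/2-BPS charges of infinite order fall
into four, two of which are non-geometric in every duality frame.
\end{abstract}
\maketitle

\section{Introduction}%
A probe carried around a brane of codimension two can return transformed by
a duality.  For M-theory on $T^8$, such branes are point particles in 3D
and the duality group is $G(\bbZ)=E_{8(8)}(\bbZ)$ \cite{HT}.  De Boer and
Shigemori \cite{dBS} identified the exotic branes predicted by duality
\cite{EGKR} with backgrounds of this kind.  They defined the charge of a
brane to be its monodromy $q\in G(\bbZ)$, posed the classification of
charges in terms of conjugacy classes, and described the 58-dimensional
class of the D7-brane.

The basic question is then which $q$ can be carried by a supersymmetric
brane.  For the $SL(2,\bbZ)$ of type IIB, the answer is Kodaira's list
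\cite{Kodaira,GSVY,BHOR}, which up to orientation amounts to
$|{\rm tr}\,q|\le2$.  For the larger groups, the multiplets of elementary
1/2-BPS branes are known \cite{BOR}.  The most complete result for $E_8$ is
due to de Boer, Mayerson and Shigemori \cite{dBMS}.  They showed that a
static solution is locally supersymmetric when its scalar current lies in
one of ten nilpotent orbits, and gave a brane representative for each.
Further local solutions were found in \cite{Mout}.  However, the current
does not determine the monodromy, and \cite{dBMS} left a criterion in terms
of $q$ as an open problem.

One might hope to obtain the criterion by studying the equations along a
loop around the brane.  This cannot work: we will see that \emph{every} $q$
is the monodromy of a supersymmetric solution on a thin annulus.  The
restriction arises only when the solution has to reach the brane.  So, by a
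\emph{pointlike BPS brane} we mean a static solution which is smooth on a
region conformal to a punctured disc and has a globally defined Killing
spinor there.  We assume no rotational symmetry and no bound on the growth
of the fields.

Our main result is the following.  Let $q$ act on $\fg=\mathfrak{e}_{8(8)}$,
with Killing form $(\,,)$.  \emph{A pointlike BPS brane of charge
$q\in G(\bbZ)$ exists if and only if, for some $n\ge1$, the matrix $u=q^n$
satisfies}
\begin{align}
 (u-1)^5=0,\qquad \bigl(v,(u-1)^4v\bigr)\le0\quad\forall\, v\in\fg.
 \label{criterion}
\end{align}
\emph{The largest number of real supercharges that such a brane can
preserve is $2m(q)$, with $m(q)$ given by \eqref{mq} below.}

The idea is that a BPS solution is a variation of Hodge structure on the
Lie algebra $\fg$ itself, even when the background has no internal geometry
to supply one.  The theorems of Schmid and of Cattani, Kaplan and Schmid
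\cite{Schmid,CKS} then control the solution near the brane.  These theorems
are familiar in physics from Calabi--Yau moduli spaces \cite{GPV}, and the
degenerations that they allow for a general group were classified by Robles
\cite{Robles}.  A fifth-order nilpotency condition also appears, for a
different quantity, in the study of Noether charges of extremal black holes
\cite{BNS}.

\section{Exotic charges and their normal forms}%
We first work out the algebraic content of \eqref{criterion}.  The group
$G={\rm Aut}\,\fg$ has maximal compact subgroup $K=Spin(16)/\bbZ_2$, and
$G(\bbZ)$ is the stabilizer of the Chevalley lattice in $\fg$.  The
Chevalley involution $\theta\in G(\bbZ)$ gives the Cartan decomposition
$\fg=\fk\oplus\fp={\bf 120}\oplus{\bf 128}$, and $(\,,)$ is negative on
$\fk$ and positive on $\fp$.  We normalize it so that roots have squared
length 2.  With respect to a Cartan subalgebra of $\fk$, the roots in
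$\fk_\bbC$ are $\pm e_a\pm e_b$, and those in $\fp_\bbC$ are
$\half(\pm1,\dots,\pm1)$ with an even number of minus signs.  An element of
$K$ acts on the vector representation $\bbC^{16}$ up to an overall sign.

The element $Z=2e_1$ defines a grading
\begin{align}
 \fg_\bbC=\fg^{-2}\oplus\fg^{-1}\oplus\fg^0\oplus\fg^1\oplus\fg^2
 \label{grading}
\end{align}
with dimensions $14,64,92,64,14$, and $\theta=e^{i\pi Z}$.  Let
$\xi_0\in\bbC^{16}$ be a unit null vector of weight $e_1$.  Then $\fg^1$
consists of the spinors annihilated by Clifford multiplication with
$\xi_0$, and $\fg^{-2}=\bar\xi_0\wedge\bbC^{14}$.  Any unit null vector
$\xi$ is a rotation of $\xi_0$ and defines a rotated element $Z_\xi$.

If a power of $q$ is unipotent, its Jordan decomposition is $q=se^N$, where
$s$ has finite order and commutes with the nilpotent element $N\in\fg$.
Condition \eqref{criterion} becomes
\begin{align}
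 N^5=0,\qquad (v,N^4v)\le0 .
 \label{criterionN}
\end{align}
The centralizer of $s$ is reductive, so it contains a triple with
$[Y,N]=2N$, $[Y,N^-]=-2N^-$, $[N,N^-]=Y$.  For $N=0$ we take the zero
triple.  After a conjugation in $G$ we may assume that
\begin{align}
 \theta N=-N^-,\qquad s\in K.
 \label{frame}
\end{align}
Indeed, the Cartan involutions with the first property form a nonempty,
complete, totally geodesic subspace of $G/K$, in which the finite-order
element $s$ has a fixed point.  (See \cite{CM} for the standard facts about
triples.)  Now define
\begin{align}
\begin{split}
 E&=\half(N+N^--iY)\in\fp_\bbC,\\
 H&=[E,\bar E]=-i(N-N^-),\\
 j&=(E,\bar E)=\half(H,H),
\end{split}
\end{align}
so that $[H,E]=2E$.  Since $s$ fixes $E$, it acts on the annihilator
$\CA=\{\xi\in\bbC^{16}:\ \xi^I\Gamma^IE=0\}$.  We set
\begin{align}
 m(q)=\max_\lambda\,\dim\{\xi\in\CA:\ s\xi=\lambda\xi\}.
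 \label{mq}
\end{align}
This is independent of our choices.  Two triples are conjugate by an
element commuting with $s$ and $N$, by Kostant's theorem.  Two admissible
involutions $\theta,\theta'$ are conjugate by $(\theta\theta')^{1/4}$,
which commutes with $s$ and the triple.

\begin{table}
 \begin{tabular}{|c|c|c|c|c|c|}
  \hline
  $j$ & $H$ & orbit & dim & $2\dim\CA$ & $4G_3M$\\
  \hline
  1 & $\half(1^8)$        & $A_1$      & 58  & 16 & 1/4\\
  2 & $(1^4,0^4)$         & $2A_1$     & 92  & 8  & 1/2\\
  3 & $\half(3^2,1^6)$    & $3A_1$     & 112 & 4  & 3/4\\
  4 & $(2^2,0^6)$         & $A_2$      & 114 & 4  & 1/3\\
  4 & $(2,1^4,0^3)$       & $4A_1$     & 128 & 2  & 1/3\\
  5 & $\half(5,3,1^5,-1)$ & $A_2+A_1$  & 136 & 2  & 2/3\\
  6 & $(3,1^3,0^4)$       & $A_2+2A_1$ & 146 & 2  & 1/2\\
  7 & $\half(7,1^6,-1)$   & $A_2+3A_1$ & 154 & 2  & 3/4\\
  8 & $(4,0^7)$           & $2A_2$     & 156 & 2  & 2/3\\
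  \hline
 \end{tabular}
 \caption{The real orbits of $N\ne0$ allowed by \eqref{criterion}, with the
 standard labels and dimensions of their complexifications \cite{CM}.
 Exponents denote repeated entries.  The fifth column counts supercharges
 for $s=1$, and the last gives the mass of the global solution
 \eqref{global}.}
 \label{table}
\end{table}

We claim that a nonzero $N$ obeys \eqref{criterionN} exactly when $H$ is
conjugate to an entry of Table \ref{table}.  Let $k_l$ and $p_l$ be the
multiplicities of the eigenvalue $l$ of $H$ on $\fk_\bbC$ and $\fp_\bbC$.
The condition $N^5=0$ says that $\fg$ contains $sl(2)$ spins up to 2 only.
To interpret the inequality, consider
\begin{align}
 \sigma=\theta\,e^{-i\pi H/2},
 \label{sigma}
\end{align}
which commutes with the triple and so acts on the multiplicity space of
spin 2.  In the spin-2 representation, $e^{-i\pi H/2}$ fixes both the
vector with $H=4$ and the vector with $Y=0$.  On both kinds of vector,
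therefore, $\theta$ acts as $\sigma$.  Now
$(v,N^4v)=(N^2v_{-4},N^2v_{-4})$, where $v_{-4}$ is the $Y=-4$ component of
$v$, and $N^2v_{-4}$ runs over all real spin-2 vectors with $Y=0$.  The
inequality holds when these all lie in $\fk$, that is, when $\sigma=1$ on
the multiplicity space.  So, given $N^5=0$, it is equivalent to $p_4=0$.
Height conditions of this type are known from the theory of spherical
orbits \cite{spherical}.

Rotate $H$ to $(h_1,\dots,h_8)$ with $h_1\ge\dots\ge h_7\ge|h_8|$.  Its
eigenvalues are integers, so it lies in the $E_8$ lattice.  Its largest
eigenvalue is $h_1+h_2$ on $\fk_\bbC$ and $\half\sum h_a$ on $\fp_\bbC$,
and the latter is at least 2 because of $E$.  Hence \eqref{criterionN} is
equivalent to
\begin{align}
 h_1+h_2\le4,\qquad \textstyle\sum_a h_a=4\ \text{or}\ 6.
\end{align}
There are eleven integer and seven half-integer solutions.  For odd $l$,
the operator $E^l$ maps the $H=-l$ subspace of $\fk_\bbC$ isomorphically to
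the $H=l$ subspace of $\fp_\bbC$, and complex conjugation gives
$k_{-l}=k_l$.  So we must have $k_l=p_l$.  This removes $\half(3,1^6,-1)$,
for which $(k_1,p_1)=(28,36)$, and the following eight solutions:
\begin{align*}
 \begin{array}{cc|cc}
  H&(k_3,p_3)&H&(k_3,p_3)\\ \hline
  (3,1,0^6)&(12,0)&(1^6,0^2)&(0,2)\\
  (2,1^2,0^5)&(2,0)&(1^7,-1)&(0,8)\\
  (2^3,0^5)&(0,16)&\half(5,1^7)&(7,1)\\
  (2^2,1^2,0^4)&(4,8)&\half(3^3,1^4,-1)&(3,5)
 \end{array}
\end{align*}
The remaining nine are those of Table \ref{table}.  By the
Kostant--Sekiguchi correspondence, $H$ determines the $G$-orbit of $N$
\cite{CM}.

All nine occur in $G(\bbZ)$.  Take eight mutually orthogonal roots of the
split Cartan subalgebra, with Chevalley generators $N_a$.  They give eight
commuting copies of $SL(2,\bbZ)$, whose elements $H_a$ are orthogonal roots
of the form $\half(\pm1,\dots,\pm1)$.  Reversing the sign of $N_a$ reverses
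$H_a$, so we can make every first entry positive.  A sum $N$ of $j$
distinct $N_a$ then has $E\in\fg^1$ and $(H,H)=2j$.  From \eqref{grading}
we get $E^5=0$ and $E^4\fp_\bbC=0$, so \eqref{criterionN} holds.  The
second entries of the $H_a$ are four times $+\half$ and four times
$-\half$, by orthogonality.  Choosing four equal ones, or three and one,
gives the two rows with $j=4$.  The system of momentum and seven M5-branes
in \cite{dBMS} is an eight-charge configuration of this kind.

Finally, let us find $\CA$ for $N\neq0$.  Any $\xi\in\CA$ is null by the
Clifford algebra.  For a unit null vector $\xi$, split $E=E_++E_-$ into
eigenvectors of $Z_\xi$.  Then
\begin{align}
 2\,\xi^\dagger H\xi=(Z_\xi,[E,\bar E])=|E_+|^2-|E_-|^2\le j,
\end{align}
with equality exactly when $\xi\in\CA$.  Every row of Table \ref{table} has
$h_1=j/2$.  Therefore $\CA$ is the top eigenspace of $H$ on $\bbC^{16}$,
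\begin{align}
 \CA=\{\xi:\ H\xi=\tfrac{j}{2}\,\xi\},
 \label{Aeigen}
\end{align}
which is also true for $N=0$.  In particular, \eqref{criterion} implies
$m(q)\ge1$.  The orbits of $E$ obtained here, together with zero, reproduce
the ten orbits found for the current in \cite{dBMS}.  What remains is to
prove that they govern the monodromy.

As a simple example, take $N=\sum_an_aN_a$ with arbitrary integers $n_a$.
Under $SL(2)^8$, the ${\bf 248}$ splits into eight triplets and fourteen
mutually orthogonal blocks $({\bf 2},{\bf 2},{\bf 2},{\bf 2})$.  On the
block labeled by $abcd$ we have $N^4=24\,n_an_bn_cn_d\,N_aN_bN_cN_d$.
Comparing with the case where all $n_a=1$, we see that \eqref{criterion}
reduces to the fourteen inequalities $n_an_bn_cn_d\ge0$.

\section{Supergravity description of exotic charges}%
The scalars of 3D maximal supergravity \cite{MS} are described by $V\in G$
modulo right multiplication by $K$.  Apart from null waves, which we do not
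consider, supersymmetric solutions are static \cite{dBMS}:
\begin{align}
 ds^2=-dt^2+e^Udw\,d\bar w,\qquad V^{-1}\partial V=Q+P,
\end{align}
with $w=x+iy$, $\partial=\partial_w$, $Q\in\fk_\bbC$ and $P\in\fp_\bbC$.
Writing $D=\partial+Q$, the field equations are
\begin{align}
 (P,P)=0,\quad \partial\bar\partial U=-(P,\bar P),\quad D\bar P+\bar DP=0.
 \label{eom}
\end{align}
A Killing spinor is a $\bbC^{16}$-valued function $\xi$ with
\begin{align}
 \xi^I\Gamma^IP=0,\qquad D(e^{U/4}\xi)=\bar D(e^{-U/4}\xi)=0,
 \label{kse}
\end{align}
and each complex solution gives two real supercharges.  These are
Eqs.~(31)--(36) of \cite{dBMS}, where $\xi$ is called $\bar\zeta$.  We put
the brane at $z=e^{2\pi iw}=0$, so that a punctured disc is a region
$y>y_0$.  A solution has charge $q$ if $U$ is periodic and
\begin{align}
 V(w+1)=qV(w)\kappa,\qquad \xi(w+1)=\pm\kappa^{-1}\xi(w)
 \label{bc}
\end{align}
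for some $\kappa(w)\in K$.  The sign is a choice of spin structure, common
to all the spinors.

To show that \eqref{criterion} is sufficient, we embed the cosmic string of
\cite{GSVY} by means of the triple, as was done for unipotent charges in
\cite{dBMS}, and then include the twist $s$.  For holomorphic
$\tau=\tau_1+i\tau_2$ and $f\ne0$, and constant $\eta\in\CA$, set
\begin{align}
 V=e^{\tau_1N}\tau_2^{Y/2},\quad e^U=\tau_2^{\,j}|f|^2,\quad
 \xi=(\bar f/f)^{1/4}\eta .
 \label{solution}
\end{align}
Then $P=E\,\partial\tau/2\tau_2$ and $Q=iH\,\partial\tau/4\tau_2$, and
\eqref{eom} and \eqref{kse} follow from $[H,E]=2E$ and \eqref{Aeigen}.  Now
take $\tau=w$ and $f=e^{2\pi i\nu w}$ with $0<\nu\le1$.  Because $s$
commutes with $V$, we have $V(w+1)=qV(w)s^{-1}$, while
$\xi(w+1)=e^{-i\pi\nu}\xi(w)$.  So \eqref{bc} holds for all $\eta$ with
$s\eta=\lambda\eta$, provided that the deficit angle $\Delta=2\pi(1-\nu)$
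at the core obeys
\begin{align}
 e^{i\Delta}=\lambda^2 .
 \label{deficit}
\end{align}
Choosing the eigenvalue of largest multiplicity, we obtain a pointlike
brane of charge $q$ with $2m(q)$ supercharges.  The $5^2_2$ solution of
\cite{dBS} is the case $j=\nu=1$, $s=1$.

For the converse we need the structure of a general solution.  By
\eqref{kse}, the Hermitian product of two Killing spinors is constant.
Their bilinear product vanishes wherever $P\ne0$, by the Clifford algebra,
and then everywhere, by the differential equations in \eqref{kse}.  So,
unless $P\equiv0$, we can choose a gauge in which a given unit Killing
spinor is $e^{i\alpha}\xi_0$.  In this gauge $P\in\fg^1$, and $Q\in\fg^0$
because the connection preserves the line of $\xi_0$:
\begin{align}
 V^{-1}\partial V\in\fg^0\oplus\fg^1 .
 \label{horizontal}
\end{align}

Conversely, \eqref{horizontal} gives a local BPS solution.  The grading
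implies $(P,P)=0$ and splits the Bianchi identity $D\bar P=\bar DP$ into
$D\bar P=\bar DP=0$.  The rest of \eqref{kse} reads
\begin{align}
 \partial\alpha=\tfrac i4\,\partial U+\tfrac i2\,(Z,Q).
 \label{alpha}
\end{align}
The other Bianchi identity gives
$(Z,\bar\partial Q-\partial\bar Q)=(Z,[P,\bar P])=(P,\bar P)$.  Hence a
real solution $\alpha$ exists as soon as $U$ solves the Poisson equation in
\eqref{eom}.

Now introduce the flag
\begin{align}
 F^p(w)=V(w)F_o^p,\qquad F^p_o=\textstyle\bigoplus_{l\le-p}\fg^l .
 \label{flag}
\end{align}
It takes values in $GF_o$, which is open in the 78-dimensional complex flag
manifold $G_\bbC F_o$.  Since conjugation exchanges $\fg^l$ and $\fg^{-l}$,
\eqref{horizontal} is equivalent to
\begin{align}
 \bar\partial F^p\subset F^p,\qquad \partial F^p\subset F^{p-1}.
 \label{griffiths}
\end{align}
The relevance of the grading was noted in \cite{dBMS,Mout}, and such flags
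are the twistor lifts of harmonic map theory \cite{BR}.  Up to $G$, the
general local solution of \eqref{griffiths} is $F=e^{\phi+\chi}F_o$, where
$\phi\in\fg^1$ consists of 64 free holomorphic functions and $\chi\in\fg^2$
is a holomorphic primitive of $\half[\phi,\partial\phi]$.

We can now see why an annulus imposes no condition.  Any $q\in G$ can be
written, after conjugation, as $q=se^X$ with $s\in K$ commuting with
$X\in\fg$.  The $\fk$ component of $X$ also commutes with $s$, so we can
rotate both into the chosen maximal torus.  Then $sF_o=F_o$ and
$X\in\fg^{-1}\oplus\fg^0\oplus\fg^1$.  The flag $F=e^{wX}F_o$ obeys
\eqref{griffiths} and $F(w+1)=qF(w)$, and it stays in $GF_o$ for small
$|y|$.  Taking $V(w)=e^{xX}V(iy)$, we can choose $U$ to depend on $y$ only.
The two sides of the spinor condition in \eqref{bc} then differ by a
constant phase.  By \eqref{alpha}, the shift $U\to U+cy$ changes $\alpha$
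by $cx/4$, so this phase can be removed.

\section{Hodge theory and exotic charges}%
Let us now take an arbitrary pointlike brane of charge $q\in G(\bbZ)$ with
orthonormal Killing spinors $\xi_1,\dots,\xi_r$, $r\ge1$.  We will prove
\eqref{criterion} and $r\le m(q)$.

If $P\equiv0$, we can take $V$ constant.  Then $q$ is an integral element
of a compact group and has finite order, so \eqref{criterion} holds.  The
solution is \eqref{solution} with $N=0$.  All its Killing spinors acquire
the same phase around the brane, so those obeying \eqref{bc} lie in one
eigenspace of $s$, and $r\le m(q)$.

Otherwise, build the flag \eqref{flag} from $\xi_1$.  By \eqref{bc},
$\kappa$ preserves the line of $\xi_0$, and so $F(w+1)=qF(w)$.  The spaces
$V\fg^{-p}$ define a Hodge decomposition of $\fg_\bbC$ with types $(p,-p)$,
$|p|\le2$.  It is polarized by $S=-(\,,)$, because $(-1)^pS(v,\bar v)>0$
for nonzero $v\in V\fg^{-p}$.  Together with \eqref{griffiths} and the
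Chevalley lattice, this makes $F$ a polarized integral variation of Hodge
structure of weight zero on the punctured disc.  We use three facts about
any such variation.

(a) The monodromy is $q=se^N$ with $s$ of finite order, and the limit
$F_\infty=\lim_{y\to\infty}e^{-wN}F(w)$ exists \cite[(4.5), (4.9)]{Schmid}.

(b) Let $W$ be the weight filtration of $N$, centered at zero.  Then
$(W,F_\infty)$ is a mixed Hodge structure: $F_\infty$ induces a Hodge
structure of weight $l$ on $W_l/W_{l-1}$.  For $l\ge0$, the kernel of
$N^{l+1}$ in this quotient is polarized by $S(\,\cdot\,,N^l\,\cdot\,)$
\cite[(6.16)]{Schmid}.

(c) There is a canonical real operator $\delta$, commuting with $N$, such
that $(W,e^{-i\delta}F_\infty)$ is a direct sum of pure real Hodge
structures.  Let $Y$ act as $-l$ on the summand of weight $l$.  Both
$\delta$ and $Y$ are compatible with morphisms and tensor products, and
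they vanish on a pure structure of weight zero.  The flag
$F_*=e^{iN}e^{-i\delta}F_\infty$ is a polarized Hodge structure, and
\begin{align}
 e^{wN}e^{-i\delta}F_\infty=e^{xN}y^{Y/2}F_*
 \label{sl2orbit}
\end{align}
obeys \eqref{griffiths}.  If $C$ is the operator equal to $(-1)^p$ on the
$(p,-p)$ part of $F_*$, then $N$, $Y$ and $N^-=-CNC^{-1}$ form a triple
\cite[(2.20), (3.12)]{CKS}.

The criterion follows from (a) and (b).  Since $F^3_\infty=0$, every Hodge
type $(p,p')$ in the limit has $p,p'\le2$.  There are therefore no weights
above 4, which means that $N^5=0$.  The quotient $W_4/W_3=\fg/W_3$ is
purely of type $(2,2)$, and its polarization gives $S(v,N^4v)\ge0$ for real
$v$.  This is \eqref{criterionN}.

To count supercharges, we first show that $F_*$ supplies a frame of the form
\eqref{frame}.  The limit $F_\infty$ lies in the compact manifold
$G_\bbC F_o$, and $F(w+1)=qF(w)$ implies $sF_\infty=F_\infty$.  Thus the
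Lie bracket and $s$ are morphisms of the mixed Hodge structure.  By (c),
$\delta$ and $Y$ are derivations, hence elements of $\fg$, and they commute
with $s$.  It follows that $F_*$ lies in $G_\bbC F_o$ and is fixed by $s$.
Its Hodge decomposition is then a Lie algebra grading with the same
dimensions as \eqref{grading}, defined by an $s$-invariant element $Z'$
with $(Z',Z')=4$.  The polarization says that $C=e^{i\pi Z'}$ is a Cartan
involution.

Conjugate by $G$ so that $C=\theta$ and $Z'$ is dominant.  All roots
$\pm e_a\pm e_b$ are even on $Z'$, so its entries are integers of equal
parity, and its length forces $Z'=Z$.  Now \eqref{frame} holds and
$F_*=F_o$.  Applying \eqref{horizontal} to \eqref{sl2orbit} gives
$E\in\fg^1$, that is, $\xi_0\in\CA$.  Since $s$ commutes with $Z$, we also
have $s\xi_0=\lambda\xi_0$ for some phase $\lambda$.

The other Killing spinors survive this limit because they give conserved
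quantities.  For $a=2,\dots,r$, define
\begin{align}
 X_a=V(\bar\xi_1\wedge\xi_a)V^{-1}\in F^2(w).
\end{align}
The bivector $\bar\xi_1\wedge\xi_a$ is covariantly constant, since the
factors of $e^{\pm U/4}$ in \eqref{kse} cancel.  On spinors it is
proportional to the Clifford product $\bar\xi_1\xi_a=-\xi_a\bar\xi_1$, so
it annihilates both $P$ and $\bar P$.  Hence the $X_a$ are constant,
linearly independent elements of $\fg_\bbC$.  By \eqref{bc} they are
invariant under $q$, so they are fixed by $s$ and annihilated by $N$.

The $X_a$ and their conjugates span a pure Hodge structure with types
$(2,-2)$ and $(-2,2)$.  Its inclusion into $(W,F_\infty)$ is a morphism,
because $X_a\in F^2_\infty$ and $\ker N\subset W_0$.  By (c), $\delta$ and
$Y$ annihilate $X_a$.  So $X_a$ commutes with the whole triple and lies in
$F_*^2=\fg^{-2}$, and we can write $X_a=\bar\xi_0\wedge\eta_a$ with
independent $\eta_a\in\bbC^{14}$.

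The relation $[X_a,E]=0$ now reads $\bar\xi_0\eta_aE=0$.  The spinor
$\eta_aE$ has $e_1$-weight $+\half$, and $\bar\xi_0$ is injective on such
spinors, so $\eta_a\in\CA$.  Invariance of $X_a$ under $s$ gives
$s\eta_a=\lambda\eta_a$.  We have found $r$ independent vectors
$\xi_0,\eta_2,\dots,\eta_r$ in one eigenspace of $s$ on $\CA$.  Therefore
$r\le m(q)$, which completes the proof of the main result.

\section{Non-geometric branes and global solutions}%
As a first application, let us find all 1/2-BPS charges of infinite order.
Sixteen supercharges require the first row of Table \ref{table}, with $s$
acting as a scalar on $\CA=\bbC^8$.  Here $E$ is a pure spinor, whose
stabilizer in $K$ is $SU(8)/\bbZ_2$, so $s$ lies in the center $\bbZ_4$ of
this group.  The element $\sigma$ of \eqref{sigma} acts on $\CA$ as
$\pm e^{-i\pi/4}$ and generates the center.  Thus the charges are precisely
the elements of $G(\bbZ)$ conjugate in $G$ to
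\begin{align}
 T,\qquad \sigma T,\qquad \sigma^2T,\qquad \sigma^3T,
 \label{four}
\end{align}
where $T=e^{N_1}$ is the D7-brane monodromy.  The four classes are
distinguished by $\lambda^2$, and \eqref{deficit} gives
$\Delta=0,\frac{3\pi}2,\pi,\frac\pi2$.  All four representatives are
integral, since $\sigma$ is $\theta$ times an $S$-duality in the
$SL(2,\bbZ)$ containing $T$.  As $\sigma^2$ is the element $-1$ of this
$SL(2,\bbZ)$, the first and third classes contain Kodaira's $I_n$ and
$I_n^*$ with $n\ge1$.

The other two classes are non-geometric in every duality frame.
Monodromies made of torus diffeomorphisms and shifts of gauge potentials in
M-theory lie in a parabolic subgroup of $G$ with Levi type $A_7$.  Those of
type IIB, including $SL(2,\bbZ)$, lie in one of type $A_6+A_1$, and those
of $T$-folds in one of type $D_7$.  Suppose that $\sigma^{\pm1}T$ lies in a
proper parabolic subgroup.  Its semisimple part then lies in a Levi factor,
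which is the centralizer of a nonzero real-diagonalizable element of $\fg$.
This element is fixed by $\sigma$.  Under $SL(2)\times E_7$,
\begin{align}
 \fg=({\bf 3},{\bf 1})\oplus({\bf 1},{\bf 133})\oplus({\bf 2},{\bf 56}),
\end{align}
and on the three summands $\sigma=1$, $\sigma=\theta$ and $\sigma^2=-1$.
The fixed algebra is therefore $sl(2,\bbR)\oplus su(8)$.  Its
real-diagonalizable elements are conjugate to multiples of $Y$, so the Levi
type can only be $E_7$.  At the level of supergravity, this gives a
positive answer to the question in \cite{dBMS} of whether some 3D
configurations are non-geometric in all frames, with an example that is
even 1/2-BPS.

As a second application, let us complete the branes of Table \ref{table} at
long distance.  The solution with $\tau=w$ ends at $y=0$, and for the same
reason the mass of the $5^2_2$ in \cite{dBS} required an {\it ad hoc}
prescription.  The method of \cite{GSVY,BHOR} removes this problem for all
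nine classes.  Take $N$ to be a sum of $j$ of the $N_a$, so that the triple
maps $SL(2,\bbZ)$ into $G(\bbZ)$.  Let $\varpi\tau$ and $\varpi$ be the
periods of $d{\sf x}/{\sf y}$ on the elliptic curve
\begin{align}
 {\sf y}^2={\sf x}^3+z\,{\sf x}+z^b,\qquad b=1\ \text{or}\ 2 .
\end{align}
The discriminant $4z^3+27z^{2b}$ has one simple zero away from the origin,
around which the monodromy is $e^N$.  Rescaling ${\sf x}$ and ${\sf y}$
shows that $\tau_2|\varpi|^2$ behaves as $|z|^{-2a_0}$ at the origin and as
$|z|^{-2a_\infty}$ at infinity.  Here $(a_0,a_\infty)=(\frac16,\frac14)$
for $b=1$ and $(\frac14,\frac13)$ for $b=2$.  We use \eqref{solution} with
$z$ as the coordinate and
\begin{align}
 f=\varpi^jz^{\lfloor ja_0\rfloor},\qquad
 e^U=(\tau_2|\varpi|^2)^j\,|z|^{2\lfloor ja_0\rfloor}.
 \label{global}
\end{align}
The metric is single-valued.  A modular transformation multiplies $\varpi$
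by $c\tau+d$ and has $\kappa^{-1}=e^{-i\varphi H}$, where
$\varphi=\arg(c\tau+d)$.  By \eqref{Aeigen}, this acts on $\CA$ as
$e^{-ij\varphi/2}$, which is also the change in $(\bar f/f)^{1/4}$ up to a
sign.  So all $2\dim\CA$ supercharges are globally defined.

The solution contains the brane $e^N$ and, at the origin, a finite-order
twist with deficit angle $2\pi(ja_0-\lfloor ja_0\rfloor)\ge0$.  The deficit
angle at infinity is $8\pi G_3M$, with $G_3$ the Newton constant, so
\begin{align}
 M=\frac{ja_\infty-\lfloor ja_0\rfloor}{4G_3}.
\end{align}
Taking $b=2$ for $j=4,5,8$ and $b=1$ otherwise gives the last column of
Table \ref{table}.  In every case $4G_3M<1$, so space is asymptotically a
cone.

More generally, the exterior of finitely many branes in the plane is itself
conformal to a punctured disc.  So in any such BPS configuration the total
monodromy must obey \eqref{criterion}, whether or not the individual
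charges commute.

Our results concern two-derivative supergravity away from the core.  They do
not decide which of the allowed cores exist in string theory, a question
that is sharpest for twists with no deficit angle, such as $q=\theta$.
Also, although \eqref{criterion} and \eqref{mq} apply to each integral $q$,
we have not determined how the real conjugacy classes split under
$G(\bbZ)$.  It would be interesting to extend the argument to the curved
exotic branes produced by the supertube effect \cite{dBS}, where an
analogous criterion would restrict the dipole charges available to black
hole microstates.

\end{document}
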